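# Delegation Versus Assistance in AI-Mediated Shopping: A Short Proof of the Platform-Design Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Xu, and Zhang (2026) study a platform on which AI either recommends two of three products to consumers with distorted attention or selects one product for them. They classify the pricing equilibria, identify the platform's best design, and determine when that design benefits the platform and consumers. We give a short, self-contained proof of this theorem, including the equilibrium classification, on the full parameter range. First, one demand formula replaces the enumeration of recommendation and salience configurations. Second, a revealed-preference argument replaces the polynomial comparisons behind uniqueness. Third, platform profit and consumer surplus under delegation are simple functions of one concave price, which explains their threshold structure. We also show that the equilibrium under assistance exists whenever the non-salient attribute keeps at least three quarters of its weight.

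*Key words:* AI-mediated shopping, salience, vertical differentiation, equilibrium uniqueness, platform design

## 1. Introduction

A retail platform that offers AI must decide how much of the shopper's decision to automate. An *assistant* proposes a shortlist and leaves the comparison to the shopper. An *agent* makes the selection itself. Sellers anticipate the difference, so the platform's decision affects prices as well as purchases.

Guo, Xu, and Zhang (2026), henceforth GXZ, solve this problem for three products of different quality. Their analysis culminates in their Proposition 7. Without AI, the platform hosts the two extreme qualities. With AI, it hosts the two highest qualities and uses an agent, and the move can help or hurt either party. We take this proposition, together with the equilibrium characterizations beneath it (their Lemmas 1–3), as their main theorem. We prove all of it from the model's definitions. We do not revisit their fixed-assortment comparisons, apart from the consumer-surplus threshold that the theorem uses.

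Most of the difficulty comes from the assistant. The middle firm can compete for low-valuation consumers or abandon them, so its profit need not be quasiconcave in its price. Two questions follow.

*Why can these two strategies never both occur in equilibrium at the same parameters? Why does the agent earn the platform more, even when the middle firm's retreat softens competition?*

Our proof has four ingredients.

First, we show that price per unit of quality increases with quality in every equilibrium. One demand formula then covers every shortlist. It replaces the case analysis that GXZ summarize in a thirteen-row table.

Second, we answer the uniqueness question without computing equilibrium profits. When the middle firm retreats, the low-quality firm charges more relative to the high-quality firm, and this makes retreat less attractive. So if retreat is an equilibrium, it is a strictly profitable deviation from the other candidate. GXZ instead compare signs, roots, and discriminants of several polynomials in three parameters.

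Third, we separate the platform's revenue under retreat from its revenue under the agent by one explicit quantity. GXZ state this comparison as a consequence of their region inequalities and do not display a derivation.

Finally, we express the agent's outcomes through the middle firm's price. Standard composition rules then give concavity of platform profit and monotonicity of consumer surplus in the middle product's quality.

The same demand formula yields an explicit sufficient condition for the assistant equilibrium to exist. We use it to confirm that all four welfare outcomes occur inside the domain of the theorem.

## 2. Related Literature

We draw on work in three areas: AI intermediation, salience, and vertical differentiation.

### 2.1. AI Intermediation in Markets

Dong, Luo, and Xu (2026) study preference refinement in agentic search. El Housni and Ibn Brahim (2026) study revenue and assortment choice under AI mediation. The closest work is GXZ, which contains the only earlier proof of the theorem that we know of.

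The model and the theorem are due to GXZ, and we keep several of their ideas:

- deviations to very low prices force positive sales;
- upward jumps in marginal revenue exclude two boundary cases;
- the middle firm's deviations decide uniqueness;
- matching the low-quality firm's price per unit of quality ranks revenues;
- the design thresholds come from concavity and from the case of strongest distortion.

Every step is proved here, and no result of GXZ is assumed.

### 2.2. Salience and Context-Dependent Choice

The choice rule comes from Bordalo, Gennaioli, and Shleifer (2013), who also study its consequences for competition (2016). The link between salience and quality-to-price ratios is theirs. We need only two consequences of the rule, which we derive in Appendix B.

### 2.3. Vertical Differentiation and Comparative Statics

Preferences follow Mussa and Rosen (1978). Without distortion, the two-firm game is the uncovered-market duopoly of Choi and Shin (1992), and Scarpa (1998) studies the three-firm version. Our uniqueness argument is a single-crossing argument in the spirit of Milgrom and Shannon (1994).

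We use two textbook facts (Boyd and Vandenberghe 2004, §§3.1.5 and 3.2.4). The function $y^2/t$ is jointly convex for $t>0$. If $f(\lambda,y)$ is jointly concave and strictly increasing in $y$, and $g$ is strictly concave, then $f(\lambda,g(\lambda))$ is strictly concave.

## 3. Model Setup

### 3.1. Firms, Platform, and Consumers

Firms $A,B,C$ have qualities $q_A>q_B>q_C>0$ and no costs. Consumer types $\theta$ are uniform on $[0,\Theta]$ and have total mass one. Buying product $i$ gives true utility $\theta q_i-p_i$, and buying nothing gives zero. The platform hosts a pair $S_P$ and keeps a fixed share $\tau\in(0,1)$ of that pair's revenue.

### 3.2. Salience-Based Choice

In a pair $\{i,j\}$, quality has salience $|q_i-q_j|/(q_i+q_j)$. Price has salience $|p_i-p_j|/(p_i+p_j)$, read as zero if both prices vanish. Perceived utility is $\theta q_i-\delta p_i$ if quality is more salient, $\delta\theta q_i-p_i$ if price is more salient, and true utility in a tie. The consumer takes the product with the higher perceived utility, provided it is nonnegative.

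As in GXZ, $\delta\in[1/2,1]$, and prices lie in $[0,p^{\max}]$ with $p^{\max}\ge\Theta q_A/\delta$.

### 3.3. Shopping Scenarios and Timing

Under **no AI**, everyone compares the hosted pair. Under **assistance**, each consumer compares the two of the three products that give her the highest true utility, with ties resolved toward higher quality. Under **delegation**, she buys the product with the highest true utility if that utility is nonnegative.

The platform first picks $S_P$ and, if AI is available, the mode. Firms then price simultaneously. Equilibrium always means pure-strategy Nash equilibrium.

### 3.4. Outcomes and Welfare

Let $D_i$ be demand and $R_i=p_iD_i$ revenue. Commissions only rescale a firm's payoff, so each firm maximizes $R_i$. In particular, equilibria under AI do not depend on $S_P$. Platform profit is $\tau\sum_{i\in S_P}R_i$, and consumer surplus $CS$ is average true utility.

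Put
$$Q=q_A-q_C,\qquad x=q_C/Q,\qquad \lambda=(q_B-q_C)/Q,\qquad \alpha=1-\lambda,\qquad b=x+\lambda .$$
We measure types in units of $\Theta$, quality in units of $Q$, and money in units of $\Theta Q$. This changes no choice. Types are then uniform on $[0,1]$, and $(q_A,q_B,q_C)=(1+x,b,x)$. We write $r_i=p_i/q_i$.

### 3.5. No-AI Benchmark

**Lemma 1 (No AI).** *Let $S_P=\{i,j\}$ with $\rho=q_j/q_i<1$. The hosted firms have a unique equilibrium. In it, price is salient, $p_i=2\delta q_i(1-\rho)/(4-\rho)$, and $p_j=\rho p_i/2$. Hosted revenue and consumer surplus are*
$$R^n=\delta q_i\frac{(1-\rho)(4+\rho)}{(4-\rho)^2},\qquad CS^n=q_i\frac{12-\rho-2\rho^2}{2(4-\rho)^2}-R^n. \tag{1}$$

## 4. Assistance: The AI Assistant

Define
$$w=p_A-p_C,\qquad H=\lambda p_A+\alpha p_C,\qquad v=\frac{p_A-\delta\alpha w}{2},\qquad p_0=\Big(\frac{3}{\alpha\lambda}+\frac1b\Big)^{-1}.$$
Type $w$ gets the same true utility from $A$ and $C$. The price $H$ interpolates the prices of $A$ and $C$ at $B$'s quality.

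**Lemma 2 (Assistance).**

*(i) There is at most one equilibrium, and it is of Type 1, 2a, or 2b as defined below. The parameter space thus splits into the corresponding regions $\mathcal R_1,\mathcal R_{2a},\mathcal R_{2b}$ and a region $\mathcal R_\varnothing$ without equilibrium.*

*(ii) In equilibrium, types below $w$ see $\{B,C\}$ and all others see $\{A,B\}$. Price is salient in both pairs.*

*(iii) In equilibrium, $p_A=(\delta\alpha+p_B)/2$, and one of the following holds.*

- *Type 1 (market sharing). Firm $B$ sells in both groups, and*
$$p_B=H/2=\delta p_0,\qquad r_C=r_B/2. \tag{2}$$
- *Type 2 (niche). Firm $B$ sells only in the $\{A,B\}$ group, and*
$$p_B=\min\{v,\delta wb\},\qquad \delta w=2r_C+\delta p_C. \tag{3}$$
*The purchase threshold $r_B/\delta$ is either below $w$ (Type 2a) or equal to $w$ (Type 2b).*

*(iv) In equilibrium, $R_A>R_B>R_C$.*

*(v) If $\delta\ge3/4$, the Type 1 equilibrium exists for all qualities.*

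Parts (i)–(iii) are GXZ's Lemma 2. Appendix A gives the explicit prices and matches the regions to theirs. Part (v) is not in GXZ.

Uniqueness comes from measuring $B$'s revenue in units of $H^2$. Its revenue from market sharing is then a constant, while its revenue from the niche increases with $w/H$. That ratio is larger at the market-sharing candidate than at the niche candidate.

## 5. Delegation: The AI Agent

When $\delta=1$, the shortlist contains the best product and the consumer recognizes it. Delegation is therefore the assistance game at $\delta=1$ and needs no separate equilibrium analysis. Let $F(\lambda,x)$ denote $R_A+R_B$ under delegation, and let $CS^g$ denote consumer surplus.

**Lemma 3 (Delegation).** *The unique equilibrium is*
$$(p_A,p_B,p_C)=\Big(\frac{\alpha+p_0}{2},\ p_0,\ \frac{xp_0}{2b}\Big).$$
*With $z=(3+\alpha\lambda/b)^{-1}\in(1/4,1/3)$,*
$$F=\alpha\Big[\frac{(1+\lambda z)^2}{4}+\lambda z^2\Big]=\frac{\alpha}{4}+\frac{11p_0}{12}-\frac{5p_0^2}{12b}-\frac{p_0^2}{4\lambda}, \tag{4}$$
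$$2\,CS^g=1+x-\frac{3\alpha}{4}-\frac{17p_0}{12}+\frac{2p_0^2}{3b}. \tag{5}$$
*As functions of $\lambda$, $F$ is strictly concave with an interior maximum, and $CS^g$ is strictly increasing.*

## 6. Platform Design and Cross-Scenario Outcomes

By Lemmas 1–3, all the pricing games have unique equilibria on $\mathcal R_s=\mathcal R_1\cup\mathcal R_{2a}\cup\mathcal R_{2b}$. The thresholds below are those of GXZ and are defined in Appendix A.

**Proposition 1 (GXZ, Proposition 7).** *On $\mathcal R_s$ the following hold.*

*(i) Without AI, the platform's unique best assortment is $\{A,C\}$. With AI, no design earns more than the agent with $\{A,B\}$.*

*(ii) Compared with the no-AI optimum, this design raises platform profit if and only if $Q>\underline Q_P^*$ and $\underline\lambda_P^*<\lambda<\overline\lambda_P^*$. It raises consumer surplus if and only if $\lambda>\underline\lambda_{CS}^g$.*

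*(iii) Each of the four combinations of a strict gain or strict loss for the platform and for consumers occurs.*

Under market sharing, the assistant yields $\delta$ times the agent's revenues. In a niche equilibrium we show that
$$R_A+R_B<\frac{\alpha}{4}\Big(1+\frac{3\lambda}{4}\Big)<F. \tag{6}$$
The preference for the agent is therefore strict whenever $\delta<1$.

## 7. Conclusion

The theorem rests on three features of the model. Positive sales order the firms by price per unit of quality. The low-quality firm's response to a retreat weakens the reason to retreat. Under delegation, one concave price determines both platform profit and consumer surplus. Like GXZ, we do not treat mixed strategies on $\mathcal R_\varnothing$, but Lemma 2(v) confines that region to $\delta<3/4$.

## Appendix A. Technical Details

Sections A.1 and A.2 put Lemma 2 in the form used by GXZ. The proofs do not rely on them.

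### A.1. Equilibrium Outcomes

Type 1 prices are $\delta$ times those in Lemma 3. Type 2 prices are
$$(p_A,p_B,p_C)=\frac{\delta\alpha}{2-\beta}(1,\beta,k),\qquad k=\frac{\delta x}{2+2\delta x},\qquad \beta=\min\Big\{\frac{1-\delta\alpha(1-k)}2,\ \delta b(1-k)\Big\}.$$
In either case, the buyers of $C$, $B$, and $A$ form consecutive intervals that start at
$$\theta_C=\frac{r_C}{\delta},\qquad \theta_B=\min\Big\{\frac{p_B-p_C}{\delta\lambda},w\Big\},\qquad \theta_A=\frac{p_A-p_B}{\delta\alpha}.$$
These cutoffs give the revenues, and
$$CS=\tfrac12\big[x(1-\theta_C^2)+\lambda(1-\theta_B^2)+\alpha(1-\theta_A^2)\big]-\textstyle\sum_iR_i.$$

### A.2. Equilibrium Regions

GXZ define each region by two requirements: the candidate has the required ordering of thresholds, and no firm has a profitable deviation. The Type 1 ordering always holds (Step 6 below). The Type 2 ordering is $p_C+\delta\lambda w<p_B<H$.

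Put $W=2+\delta x$, $\Gamma=2-\delta W$, and $Y=\delta x(1+\delta x)$. At the Type 2 candidate, $p_C/w=\delta x/W$, so each inequality is linear in $\lambda$. Solving gives
$$\text{2a: }\ \max\Big\{\frac{\Gamma}{(2-\delta)W},\frac{\Gamma-2Y}{\delta W}\Big\}<\lambda<\frac{\Gamma}{\delta W},\qquad\quad \text{2b: }\ \frac{Y}{(1-\delta)W}<\lambda\le\frac{\Gamma-2Y}{\delta W}.$$
These are GXZ's local regions. Their side conditions on $Q$ and $\delta$ record the signs of $\Gamma$ and of $(1-\delta)\Gamma-(2-\delta)Y$. Those signs determine whether the intervals are nonempty and which lower bound applies.

### A.3. Threshold Definitions

By (1), no-AI revenue with $\{A,C\}$ is $\delta n(x)$, where
$$n(x)=\frac{(1+x)(4+5x)}{(4+3x)^2}.$$

- $\underline\lambda_P^*$ and $\overline\lambda_P^*$ are the lower and upper roots of $F=\delta n(x)$ in $(0,1)$. They coincide at a double root. The lower one is zero if only the upper root exists, and both are zero if there is no root.
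- For fixed $q_C$, $\underline Q_P^*$ is the unique $Q$ at which this equation has an interior double root when $\delta=1/2$.
- $\underline\lambda_{CS}^g$ is the unique root in $(0,1)$ of $CS^g=CS^n$, with $CS^n$ evaluated at $\{A,C\}$. If there is no root, it is $0$ when consumers always gain and $1$ when they never do.

The proof of Proposition 1 shows that these thresholds are well defined.

## Appendix B. Proofs of Statements

We ignore finite sets of indifferent types. For $q_i>q_j$, let $s_{ij}=(p_i-p_j)/(q_i-q_j)$. Then $r_i$ is a weighted average of $r_j$ and $s_{ij}$ with positive weights. Hence
$$r_j<r_i\iff r_i<s_{ij}\iff r_j<s_{ij}.$$
Choice from the pair $\{i,j\}$ obeys two rules.

**(P1)** If $r_i>r_j$, price is salient. Product $j$ is bought exactly when $r_j<\delta\theta<s_{ij}$, and product $i$ exactly when $\delta\theta>s_{ij}$.

**(P2)** If $r_i\le r_j$, product $j$ is never bought, and product $i$ is bought whenever $\delta\theta>r_i$.

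For (P1), $p_j/p_i<q_j/q_i<1$ makes price salient, and the intervals follow. For (P2), the perceived utilities are a common positive multiple of $q_i(t-r_i)$ and $q_j(t-r_j)$ for some $t\in\{\delta\theta,\theta,\theta/\delta\}$. Both are negative if $t<r_i$. The first is positive and larger if $t>r_i$.

**Positive revenue.** In equilibrium, with no AI or with assistance, every competing firm has positive revenue. To see this, go through the firms in decreasing order of quality, and suppose all rivals above firm $i$ have positive prices. Choose an interval $[\theta_0,2\theta_0]\subset(0,1)$ so close to zero that those rivals give negative true and perceived utility on it. At a small enough positive price, firm $i$ beats all lower-quality rivals and the outside option on this interval, in both true and perceived utility. Its equilibrium revenue, and hence its price, must be positive. A firm charging $p^{\max}$ sells nothing, so equilibrium prices are interior.

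### Proof of Lemma 1

Positive revenue requires case (P1), with $\delta D_i=\delta-s_{ij}$ and $\delta D_j=s_{ij}-r_j$. The first-order conditions are $2p_i=\delta(q_i-q_j)+p_j$ and $r_j=r_i/2$. Their only solution is the stated one, at which $D_i=2/(4-\rho)>1/2$ and $D_j=1/(4-\rho)$.

After a deviation that keeps $r_i>r_j$, demand is at most the positive part of the same linear expression, so the deviation is unprofitable. Any other deviation either leaves $j$ with no sales or has $i$ charge at most $p_i/2$, which is less than $R_i$.

The purchase cutoffs are $\theta_j=(1-\rho)/(4-\rho)$ and $\theta_i=(2-\rho)/(4-\rho)$. Total surplus is $[q_j(1-\theta_j^2)+(q_i-q_j)(1-\theta_i^2)]/2$, which gives (1). ∎

### Proof of Lemma 2

Write $h=s_{AB}$ and $m=s_{BC}$, and note that $w=s_{AC}$. Then
$$h=w+\frac{H-p_B}{\alpha},\qquad m=w-\frac{H-p_B}{\lambda},\qquad h-m=\frac{H-p_B}{\alpha\lambda}. \tag{7}$$
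The shortlist is $\{B,C\}$ for $\theta<\min\{h,w\}$, is $\{A,C\}$ for $h<\theta<m$, and is $\{A,B\}$ for $\theta>\max\{w,m\}$. When $B$ deviates to a price $y$, we write $h(y)$ and $m(y)$.

**Step 1: Demand.** At any prices, (P1), (P2), and the shortlist rule give
$$\text{buyers of }C\text{ have }r_C<\delta\theta<m,\qquad\text{buyers of }B\text{ have }\delta\theta<h. \tag{8}$$
So if $C$ sells, then $r_C<r_B$. Given $r_C<r_B$, every purchase of $B$ falls under (P1) and has $r_B<\delta\theta<h$. So if $B$ also sells, then $r_B<r_A$. Every equilibrium therefore has $r_C<r_B<r_A$.

At any prices with this ordering, (P1) applies to all pairs. Put
$$e=\min\{m,\delta\max\{w,m\}\},\qquad \ell=\max\{r_B,e\}.$$
We claim that $B$ is bought exactly when $\ell<\delta\theta<h$. We also claim that if $\ell<h<\delta$, then
$$\delta D_A=\delta-h,\qquad \delta D_B=h-\ell,\qquad \delta D_C=(e-r_C)_+ . \tag{9}$$

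If $h>m$, then $B$ is on every shortlist. It replaces $C$ as soon as it is preferred ($\delta\theta>m$) or $C$ leaves the list ($\theta>w$), and it loses to $A$ when $\delta\theta>h$. Both claims follow.

If $h\le m$, then $e=\delta m$. Types below $m$ have $\delta\theta<m$ and do not buy $B$, while types above $m$ see $\{A,B\}$. If also $\ell<h$, then types below $m$ have $\delta\theta<\delta m<h\le w$ and do not buy $A$ either. Both claims follow again.

In equilibrium $B$ sells, so $\ell<h$. The same argument shows that buyers of $A$ have $\delta\theta>h$, so $h<\delta$. Hence (9) holds, with positive demands, in a neighborhood of any equilibrium. Firm $A$'s first-order condition is $\delta-h=p_A/\alpha$, which gives
$$p_A=\frac{\delta\alpha+p_B}{2},\qquad D_A=\frac{p_A}{\delta\alpha}>\frac12. \tag{10}$$

**Step 2: In equilibrium, $h>m$.** Suppose $h<m$, so that $\ell=\max\{r_B,\delta m\}$. Let $B$ multiply its price by $\kappa$ slightly below one. Then $h$ rises and $\ell$ falls to at most $\kappa\ell$, so $\delta R_B$ becomes at least $\kappa p_B(h-\kappa\ell)$. Optimality of $\kappa=1$ requires $h\ge2\ell\ge2\delta m\ge m$, a contradiction.

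A positive price is never optimal at a convex kink of demand, because marginal revenue jumps upward there. If $h=m$, then $w=m$, and $\delta m\le\ell<h$ forces $\delta<1$. Nearby, $e=\delta\max\{w,m\}$, so $D_C$ has such a kink in $p_C$.

Thus $m<w<h$ and $p_B<H$. This proves (ii).

**Step 3: The two candidates.** Now $e=\min\{m,\delta w\}$. Since $r_B<m$, the equality $m=\delta w$ would put $B$ at a convex kink. Two cases remain.

*Case $m<\delta w$.* Here $\ell=e=m$, and $B$ sells in both groups. The first-order conditions of $B$ and $C$ are $p_B=H/2$ and $r_C=r_B/2$. With (10), they give $(3+\alpha\lambda/b)p_B=\delta\alpha\lambda$. This is (2), and it determines all prices. By (7),
$$\delta R_B=\frac{H^2}{4\alpha\lambda}. \tag{11}$$

*Case $m>\delta w$.* Here $\delta<1$, $e=\delta w$, and $B$ sells only in the upper group. Firm $C$'s first-order condition is $\delta w=2r_C+\delta p_C$. Near $p_B$, the payoff $\delta R_B$ at price $y$ is the concave function
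$$\min\{N(y),\ y[h(y)-y/b]\},\qquad\text{where } N(y)=y[h(y)-\delta w]=\frac{y(2v-y)}{\alpha}.$$
The second quadratic is the smaller one when $y>\delta wb$. It peaks at $br_A/2$, which is below $\delta wb$ because $w>r_A$ and $\delta\ge1/2$. The maximizer is therefore $\min\{v,\delta wb\}$, which gives (3). Equations (3) fix the price ratios and (10) fixes the scale, so there is only one niche candidate.

This proves (iii).

**Step 4: What $B$ can secure.** Fix the equilibrium prices of $A$ and $C$. Charging $y\in(0,H)$ gives $B$ a revenue $R_B(y)$ with
$$\delta R_B(y)\ge y\Big[h(y)-\max\big\{y/b,\ \min\{m(y),\delta w\}\big\}\Big]. \tag{12}$$
Indeed, $r_C<r_A$ gives $y<H<br_A$, and we have $m(y)<w<h(y)<p_A/\alpha<\delta$. If $y/b>r_C$, Step 1 gives (12). Otherwise, (P1) and (P2) show that every type with $y/b<\delta\theta<h(y)$ buys $B$ from either shortlist.

Take $y=br_C$, which lies between $p_C$ and $p_B$ and has $m(y)=r_C$. Then
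$$\delta R_B\ge y[h(y)-r_C]>p_C(e-r_C)=\delta R_C.$$
Also $R_A>R_B$, because $p_A>p_B$ and $D_A>1/2$. This proves (iv).

We next show that a niche equilibrium satisfies
$$\delta R_B\ge\frac{H^2}{4\alpha\lambda}. \tag{13}$$
Take $y=H/2$. If $y/b\ge r_C$, then $m(y)\ge y/b$, and (13) follows from (12) and (7).

Suppose instead that $y/b<r_C$. Then $m(y)<y/b$, and (3) gives $y/b<\delta w/2$. By (12),
$$\delta R_B(y)>N(y)+\delta wy/2.$$
Moreover $p_B<H=2y<\delta wb$, so $p_B=v<2y$. Since $v-y=(1-\delta)\alpha w/2$,
$$\delta R_B=N(v)=N(y)+\frac{(v-y)^2}{\alpha}\le N(y)+\frac{(1-\delta)wy}{2}.$$
As $\delta\ge1/2$, the deviation to $y$ is profitable. This contradiction proves (13).

**Step 5: Uniqueness.** Suppose both candidates are equilibria. Using $H=xr_C+\lambda w$ in (2), and using (3), we get
$$\frac{w}{r_C}=4+\frac{3x}{\lambda}\quad\text{(market sharing)},\qquad \frac{w}{r_C}=\frac2\delta+x\le4+x\quad\text{(niche)}. \tag{14}$$
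Hence $\xi=w/H=(\lambda+xr_C/w)^{-1}$ takes a larger value $\xi_1$ under market sharing than its niche value $\xi_2$.

Let $u\in(0,1)$ be the value of $p_B/H$ in the niche equilibrium. In either equilibrium, (12) and (7) give
$$\frac{\delta R_B(uH)}{H^2}\ge\psi(\xi),\qquad \psi(\xi)=u\Big[\frac{1-u}{\alpha}+\min\Big\{\xi-\frac ub,\ (1-\delta)\xi\Big\}\Big].$$
Equality holds in the niche equilibrium by (9). The function $\psi$ is strictly increasing because $\delta<1$. So (13) gives
$$\psi(\xi_1)>\psi(\xi_2)\ge\frac1{4\alpha\lambda}.$$
By (11), $B$ has a profitable deviation from the market-sharing equilibrium. This proves (i).

**Step 6: Existence.** Consider the solution of (2) and (10). By (14), $w>r_C$, so $r_A>r_C$ and $H<br_A$. Thus $r_C<r_B<r_A/2$. Since $H>\lambda w$, equation (7) gives $m<w/2\le\delta w<h$. Also $\delta-h=p_A/\alpha>0$. Hence (9) and (11) hold, with $\ell=e=m$. We check all deviations, assuming $\delta\ge3/4$.

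*Firm $C$.* By (8), $\delta D_C\le(m-r_C)_+$ at every price, so its first-order condition is sufficient.

*Firm $A$.* While $r_A>r_B$, its buyers have $\delta\theta>h$. This includes buyers from $\{A,C\}$, because that pair appears only if $h<w$. So $\delta D_A\le(\delta-h)_+$, and such deviations are unprofitable. Any other price is at most $q_Ar_B<p_A/2<R_A$.

*Firm $B$.* Let $S=H^2/(4\alpha\lambda)=H^2/(4\alpha)+H^2/(4\lambda)$. We must show $\delta R_B(y)\le S$ for all $y$. If $y\le br_C=H/4$, then (8) and $\lambda p_A<H$ give $\delta R_B(y)\le yp_A/\alpha<S$. If $y>br_C$, Step 1 shows that either $B$ sells nothing or $\delta D_B\le h-e$ at the new prices. Note that $(1-\delta)w\le H/(4\lambda)$.

- For $y\le H$, $e$ equals $m(y)$ or $\delta w$. In the first case the payoff is at most $y(H-y)/(\alpha\lambda)\le S$. In the second it is at most $y(H-y)/\alpha+(1-\delta)wy\le S$.
- For $y>H$, we have $e=\delta m(y)$ and $h(y)<w$. Then
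$$h(y)-\delta m(y)<(1-\delta)w-\frac{\delta(y-H)}{\lambda}\le\frac{2H-y}{4\lambda},$$
so the payoff is at most $H^2/(4\lambda)<S$.

This proves (v). ∎

### Proof of Lemma 3

Lemma 2 with $\delta=1$ gives existence, uniqueness, and the prices. The revenues are
$$R_A=\frac{(\alpha+p_0)^2}{4\alpha},\qquad R_B=\frac{p_0^2}{\alpha}+\frac{p_0^2}{\lambda}=\frac13\Big(p_0-\frac{p_0^2}{b}\Big),\qquad R_C=\frac{p_0^2}{4}\Big(\frac1\lambda-\frac1b\Big).$$
Substituting $p_0=\alpha\lambda z$ gives the first form of (4). Eliminating $p_0^2/\alpha$ by the identity for $R_B$ gives the second.

Type $\theta$ obtains utility $x(\theta-r_C)_++\lambda(\theta-m)_++\alpha(\theta-h)_+$. Therefore
$$2\,CS^g=x(1-r_C)^2+\lambda(1-m)^2+\alpha(1-h)^2.$$
Expand each square as $(1-s)^2=1-s-s(1-s)$. The three weighted sums are $1+x$, $p_A$, and total revenue. So $2\,CS^g=1+x-p_A-F-R_C$, which is (5).

Now fix $x$ and put $t=\lambda(1-\lambda)$. Then
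$$p_0=\frac{tb}{3b+t}=\frac t3-\frac{t^2}{3(3b+t)}$$
is jointly concave in $(b,t)$ and strictly increasing in $t$. Since $b$ is affine and $t$ is strictly concave in $\lambda$, the price $p_0$ is strictly concave in $\lambda$.

Treat $p_0$ as a free variable in $[0,\lambda/3]$, an interval that contains its true value. The last expression in (4) and the negative of the right side of (5) are jointly concave in $(\lambda,p_0)$. Their derivatives in $p_0$ are at least $\frac{11}{12}-\frac5{18}-\frac16>0$ and $\frac{17}{12}-\frac49>0$. By composition, $F$ is strictly concave and $CS^g$ is strictly convex in $\lambda$.

Finally, $p_0/\lambda\to1/3$ as $\lambda\to0$. At $\lambda=0$, the slope of $2\,CS^g$ is thus $\frac34-\frac{17}{36}>0$, so $CS^g$ is strictly increasing. The slope of $F$ there is $-\frac14+\frac{11}{36}-\frac1{36}>0$. Since $F(0,x)=1/4>0=F(1,x)$, the maximum of $F$ is interior. ∎

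### Proof of Proposition 1

**No-AI assortment.** The logarithmic derivative of $R^n$ with respect to $\rho$ is
$$-\frac1{1-\rho}+\frac1{4+\rho}+\frac2{4-\rho}<-1+\frac14+\frac23<0.$$
The pair $\{A,C\}$ has the largest $q_i$ and the strictly smallest $\rho$, so it is the unique optimum.

**AI design.** By Lemma 2(iv), $\{A,B\}$ is the best assortment in either mode. A Type 1 equilibrium has the agent's demands and $\delta$ times its prices, so it yields $\delta F\le F$. It remains to prove (6). Its right inequality follows from $z>1/4$ in (4).

Consider a niche equilibrium. We have $v\ge p_B=p_C+\lambda m>p_C+\delta\lambda w$. Subtracting this from $2v=p_A-\delta\alpha w$ gives
$$v<(1-\delta)w. \tag{15}$$
Put $\gamma=v/p_A$, so that $0<\gamma<1-\delta\le1/2$. By (10), $\delta R_A=p_A^2/\alpha$ and $p_A\le\delta\alpha/(2-\gamma)$. Also $\delta R_B\le N(v)=v^2/\alpha$. Therefore
$$R_A+R_B\le\frac{\delta\alpha(1+\gamma^2)}{(2-\gamma)^2}\le\frac\alpha4\,T,\qquad\text{where } T=\frac{\delta(1+\gamma^2)}{1-\gamma}.$$
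If $\lambda\ge1/3$, then $\delta<1-\gamma$ gives $T<5/4\le1+3\lambda/4$. If $\lambda<1/3$, we use $(1+\gamma^2)(1-2\gamma)\le(1-\gamma)^2$ and (15):
$$T\le\frac{\delta(1-\gamma)}{1-2\gamma}=\delta+\frac{v}{\alpha w}<\delta+\frac{1-\delta}{\alpha}=1+\frac{(1-\delta)\lambda}{\alpha}\le1+\frac{3\lambda}4 .$$
This proves (6) and part (i).

**Thresholds in $\lambda$.** No-AI outcomes with $\{A,C\}$ do not depend on $\lambda$. Since $CS^g$ is strictly increasing, consumers gain exactly when $\lambda>\underline\lambda_{CS}^g$. Since $F$ is strictly concave and vanishes at $\lambda=1$, we have $F>\delta n(x)$ exactly on $(\underline\lambda_P^*,\overline\lambda_P^*)$.

**Threshold in $Q$.** Consider the continuous function
$$M(x)=\max_{\lambda\in[0,1]}F(\lambda,x)-\frac{n(x)}2,$$
and note that $n'(x)=(12+13x)/(4+3x)^3>0$.

- For $x\le1$, we have $n(x)/2\le9/49<1/4=F(0,x)$, so $M(x)>0$.
- For $x\ge1$, equation (4), $z\le1/3$, and $\alpha\lambda\le1/4$ give
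$$\frac{\partial F}{\partial x}=\Big(\frac{1+\lambda z}2+2z\Big)\frac{(\alpha\lambda z)^2}{b^2}\le\frac1{108x^2}<\frac{13x}{2(7x)^3}<\frac{n'(x)}2 .$$
So $M$ is strictly decreasing on $[1,\infty)$.
- The bound $z\le1/3$ also gives $36F\le9+\lambda-9\lambda^2\le9+\frac1{36}$, while $36\,n(x)/2\to10$ as $x\to\infty$. So $M$ is eventually negative.

Thus $M$ has a unique zero $x^*$ and is positive exactly for $x<x^*$. By Lemma 3, $M(x)=0$ is equivalent to an interior double root at $\delta=1/2$. Hence $\underline Q_P^*=q_C/x^*$. A platform gain at any $\delta\ge1/2$ implies $M(x)>0$, that is, $Q>\underline Q_P^*$. This proves (ii).

**Joint outcomes.** Set $\delta=3/4$. By Lemma 2(v), every choice of $(x,\lambda)$ then lies in $\mathcal R_s$. Equations (1), (4), and (5) give the following limits.

| Parameters | $F$ versus $\delta n(x)$ | $CS^g$ versus $CS^n$ | Who gains |
|---|---|---|---|
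| $x\to0,\ \lambda=1/3$ | $26/121>3/16$ | $51/242>3/16$ | Both |
| $x\to0,\ \lambda=1/5$ | $84/361>3/16$ | $125/722<3/16$ | Platform only |
| $x\to0,\ \lambda=1/2$ | $9/49<3/16$ | $13/49>3/16$ | Consumers only |
| $x=2/3,\ \lambda\to0$ | $1/4<55/216$ | $11/24<305/648$ | Neither |

All the inequalities are strict, so they hold at admissible parameters close to these limits. This proves (iii). ∎
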